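\documentclass[aps,prd,onecolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb C)}
\begin{document}

\title{Dirac Equation from Real Fractal Paths: Existence and Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scale relativity seeks to obtain the equations of quantum mechanics as geodesic
equations for non-differentiable paths. Its derivation of the Dirac equation
uses fluctuations of indefinite covariance and, strictly speaking, stops at the
Klein-Gordon equation. We give a derivation from real paths with ordinary
probabilities, together with a uniqueness theorem. The paths carry a
finite-dimensional internal state whose phase measures action. They have an
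arbitrary smooth action and an arbitrary, possibly vanishing, diffusive
fluctuation. We prove that Lorentz invariance of the large-scale action forces
spin $1/2$, a density quadratic in the wave function, the linear Lagrangian of
Dirac and Weyl fields, and paths of fractal dimension $2$. We then construct an
action with this invariance. Its geodesic bundles give exactly the solutions of
the first-order Dirac equation, in curved space-time and in any Yang-Mills
field, and their paths obey the Born rule.
\end{abstract}
\maketitle

\section{Introduction}
\label{s:intro}

In scale relativity \cite{N93}, a quantum particle is described by a bundle of
continuous but non-differentiable geodesics. Each of them has a forward and a
backward velocity, and a complex combination of the two leads to the
Schr\"odinger equation. C\'el\'erier and Nottale \cite{CN01,CN04} carried this
program over to the free Dirac equation by means of a bi-quaternionic velocity.
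They integrated its geodesic equation into a Klein-Gordon equation and took a
square root of the wave operator. They later found that this square root is not
available in an electromagnetic field, and introduced the coupling in the free
Dirac equation instead \cite{CN10}. Non-Abelian fields and the Lorentz
properties of the construction are discussed in Refs.~\cite{NCL06,CN14}.

The same problem has a long history in stochastic mechanics, where the
Schr\"odinger equation follows from the mean action of a real diffusion
\cite{GM83,N85}. Gaveau et al.\ \cite{GJKS84} reached the Dirac equation by an
analytic continuation. Real processes have been attached to a \emph{given}
solution, by De Angelis et al.\ \cite{DJSZ86} in $(1+1)$ dimensions, and by Bohm
and Hiley \cite{BH89} and in the zig-zag models \cite{zigzag} in $(3+1)$
dimensions. Yordanov \cite{Y24} obtains the equation from stochastic control in
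complex space-time. His version which preserves the mass shell puts the Pauli
term in the Lagrangian, and is restricted to fields for which
$\sigma^{\mu\nu}F_{\mu\nu}$ has a constant eigenspinor. We know of no earlier
action principle for real non-differentiable paths which is equivalent to the
Dirac equation in $(3+1)$ dimensions.

One may also ask whether another equation could have come out. Positivity of the
density and causality are known to single out spin $1/2$ among \emph{linear}
wave equations \cite{P40,C17}, and the Dirac current is unique once the Dirac
equation is granted \cite{H03}. But the mean action of a family of paths has no
obvious reason to be quadratic in the wave function. It is only proportional to
the number of paths, hence homogeneous. Ng and Parwani \cite{NP09}, who discuss
a possible link between linearity and relativity, have constructed many
homogeneous nonlinear Dirac equations which are Lorentz covariant.

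In the present paper we answer both questions for the class of theories defined
by hypotheses (H1) to (H4) below. We obtain the following results.

(i) \emph{Uniqueness.} Neither the spin, nor the exponent in the Born rule, nor
the form of the action, nor non-differentiability is assumed. Lorentz invariance
forces the Dirac Lagrangian and paths of fractal dimension $2$. Only the number
of fields, their masses and the handedness of the massless ones remain free.

(ii) \emph{Existence.} An explicit action satisfies the hypotheses. With the
complex weights of scale relativity, it does so if and only if $\hbar=2m\D$.
This relation is chosen in Ref.~\cite{CN01} to make the equation of motion
integrable. Here it is imposed by relativity.

(iii) \emph{Equivalence.} In arbitrary gravitational and Yang-Mills fields, the
geodesic bundles give all the smooth solutions of the first-order Dirac
equation, and nothing else.

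(iv) \emph{Born rule.} For regular normalized solutions, the paths exist at all
times, avoid the nodes, and have the density $\Psi^\dagger\Psi$.

Section~\ref{s:geo} re-examines the geodesic principle and states the
hypotheses. Uniqueness is proved in Sec.~\ref{s:uniq}, the explicit action is
built in Sec.~\ref{s:model}, and the Dirac equation is derived in
Sec.~\ref{s:dirac}. Two appendices contain the mathematical tools. A reader
interested only in the construction may go from Sec.~\ref{s:geo} to
Sec.~\ref{s:model}. We set $c=1$ and use the signature $(+,-,-,-)$.

\section{The geodesic principle revisited}
\label{s:geo}

\subsection{Limits of the bi-quaternionic derivation}

Two points of Ref.~\cite{CN01} call for a new start. First, the fluctuations
there satisfy $\langle d\xi^\mu d\xi^\nu\rangle=\mp2\D\eta^{\mu\nu}ds$. No real
random vector has an indefinite covariance, a difficulty which the authors
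themselves point out.

Second, their geodesic equation does not imply the Dirac equation. Let $K\ne K'$
be two wave vectors on the positive mass shell, and take
\begin{equation}
f=e^{-iK\cdot x}+\tfrac12e^{-iK'\cdot x}.
\end{equation}
This function never vanishes and solves the Klein-Gordon equation, so the
velocity $\mathcal V_\mu\propto f^{-1}\partial_\mu f$ solves their geodesic
equation. The bi-quaternionic wave functions with this velocity are the products
$uf$, with $u$ constant and invertible. If $uf$, read as a bi-spinor, solved the
Dirac equation, each plane wave would solve it separately, whence
$\gamma\cdot(K-K')u=0$. Since $(K-K')^2<0$, this gives $u=0$. The implication
therefore fails even at positive energy.

We keep from Ref.~\cite{CN01} the bundle of paths, the two derivatives, the
stationarity of the large-scale action, and the relation between phase and
action. The large-scale part will be an ordinary conditional expectation.

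\subsection{Real paths with an internal state}

We work for the moment in one inertial frame of Minkowski space. A theory is
given by the following data.

\textbf{(H1) State.} The state of the bundle at a point is a nonzero vector
$\psi$ of a finite-dimensional complex space $V\ne0$, which carries an arbitrary
continuous linear representation of $\SL$. The density $\rho$ and the preferred
velocity $\bm v$ are given by a smooth map
$j=\rho\,(1,\bm v):V\setminus\{0\}\to\mathbb R^4$ such that
\begin{equation}
\rho>0,\qquad j(\zeta\psi)=|\zeta|^k j(\psi)\quad(0\ne\zeta\in\mathbb C),
\end{equation}
for some unknown $k>0$. The size of $\psi$ thus counts the paths, and $\psi$ up
to a positive factor is the internal state of one path. We write
$v^\mu=j^\mu/\rho$.

\textbf{(H2) Fluctuation and action.} The fluctuation is described by a real,
symmetric, non-negative $3\times3$ matrix $\D^{ij}(\psi)$, which is smooth and
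unchanged under $\psi\to\zeta\psi$. It may be zero. We set $\D^{0\mu}=0$. A
small step $\Delta^\mu$, during which the state goes from $\psi_0$ to $\psi_1$,
has a real action $\sigma(\psi_0,\psi_1,\Delta)$. This function is smooth near
the set $\{\psi_0=\psi_1\neq0,\ \Delta=0\}$ and vanishes on it. It is unchanged
when $\psi_0$ or $\psi_1$ is multiplied by a positive number.

\textbf{(H3) Phase.} The phase measures action in some unit $S_0>0$:
\begin{equation}
\sigma(e^{i\varphi_0}\psi_0,e^{i\varphi_1}\psi_1,\Delta)
=\sigma(\psi_0,\psi_1,\Delta)-S_0(\varphi_1-\varphi_0),
\end{equation}
up to terms of third order in the increments $\Delta$, $\psi_1-\psi_0$ and
$\varphi_1-\varphi_0$. This replaces the relation $\psi=e^{iS/S_0}$ of the
scalar theory.

\subsection{Differential-time symmetry breaking}

A \emph{bundle} on an open set $\Omega$ consists of three smooth fields: a
nowhere vanishing state $\psi(x)$, a real momentum $p_\mu(x)$, and a real
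current $J^\mu(x)$ subject only to
\begin{equation}
J^0=\rho(\psi),\qquad \partial_\mu J^\mu=0 .
\label{bundle}
\end{equation}
Its paths $X$ are those of the real diffusion whose forward and backward
derivatives are
\begin{equation}
\frac{df}{dt_\pm}=\frac{J^\mu}{\rho}\,\partial_\mu f
\pm\frac1\rho\,\partial_\mu\big(\rho\,\D^{\mu\nu}\partial_\nu f\big).
\label{dpm}
\end{equation}
That is, from any point of $\Omega$ the future of the path has the generator
$d/dt_+$, and its past, read backward, has the generator $-d/dt_-$. The
conservation of $J$ says that these two generators are adjoint with respect to
$\rho\,d^4x$, as in Nelson's kinematics \cite{N85}. The quadratic variation is
$dX^idX^j=2\D^{ij}dt$.

For $\D^{ij}=0$ the two derivatives agree and the paths are differentiable. For
$\D^{ij}=\D\delta^{ij}$ with $\D$ constant, we recover the covariant derivative
of scale relativity,
\begin{equation}
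\frac{1-i}2\,\frac d{dt_+}+\frac{1+i}2\,\frac d{dt_-}
=\partial_t+\mathcal V\cdot\bm\nabla-i\D\bm\nabla^2,\qquad
\mathcal V=\frac{\bm J}{\rho}-i\D\bm\nabla\ln\rho .
\label{nottale}
\end{equation}

\subsection{Large-scale part of the action}
\label{ss:ls}

To a step from $x$ to $y=x+\Delta$ we assign the phase-space action
\begin{equation}
F(x,y)=\sigma\big(\psi(x),\psi(y),\Delta\big)-p_\mu(\Delta^\mu-v^\mu\Delta^0).
\label{step}
\end{equation}
Here and below, fields written without argument are taken at the midpoint. As in
the classical electron model of Barut and Zanghi \cite{BZ84}, the momentum
serves to tie the velocity to the internal state.

With $\delta\psi=\Delta^\mu\partial_\mu\psi$, the two end values are
\begin{equation}
\psi\mp\tfrac12\delta\psi+\tfrac18(\Delta^\mu\partial_\mu)^2\psi+O(\Delta^3).
\label{ends}
\end{equation}
Since $\sigma(\psi,\psi,0)$ is identically zero, their common second-order term
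affects $\sigma$ only at third order. Taylor's formula gives
\begin{align}
\sigma&=A[\delta\psi]+b_\mu\Delta^\mu+\tfrac12C[\delta\psi,\delta\psi]
+C_\mu[\delta\psi]\Delta^\mu+\tfrac12c_{\mu\nu}\Delta^\mu\Delta^\nu+O(\Delta^3)
\nonumber\\
&\equiv\omega_\mu\Delta^\mu+\tfrac12q_{\mu\nu}\Delta^\mu\Delta^\nu+O(\Delta^3).
\label{taylor}
\end{align}
The coefficients of the first line are smooth functions of $\psi$. Their square
brackets enclose real-linear arguments, and $C$, $c$, $q$ are symmetric.

The action of a path is the limit of the sums of $F$ over finer and finer
subdivisions. Its large-scale part at a point is the half-sum of its forward and
backward conditional mean rates. Appendix~\ref{a:sums} shows that this part,
multiplied by the density $\rho$, is the integrand of
\begin{equation}
I=\int\big\{L+\kappa_\mu(J^\mu-j^\mu)\big\}\,d^4x,\qquad
L=\omega_\mu j^\mu+\rho\,q_{\mu\nu}\D^{\mu\nu},\qquad \kappa=\omega-p .
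\label{I}
\end{equation}
The Lagrangian $L$ depends on the field $\psi$ alone. By Eq.~(\ref{taylor}),
\begin{gather}
L=W+\Theta^\mu[\partial_\mu\psi]+Q^{\mu\nu}[\partial_\mu\psi,\partial_\nu\psi],
\label{Lgen}\\
W=b_\mu j^\mu+\rho\,c_{\mu\nu}\D^{\mu\nu},\qquad
\Theta^\mu=j^\mu A+2\rho\,\D^{\mu\nu}C_\nu,\qquad
Q^{\mu\nu}=\rho\,\D^{\mu\nu}C .
\label{coeffs}
\end{gather}
For all smooth real functions $f>0$ and $\varphi$, hypotheses (H1) to (H3) give
\begin{equation}
L(fe^{i\varphi}\psi)=f^k\big\{L(\psi)-S_0\,j^\mu(\psi)\,\partial_\mu\varphi\big\}.
\label{hom}
\end{equation}

\subsection{Stationary action and relativity}

We call a bundle \emph{geodesic} when $I$ is stationary along every smooth
one-parameter family of bundles which agree with it outside a fixed compact
subset of $\Omega$.

The definitions above refer to a frame. Our last hypothesis is that the
large-scale Lagrangian does not reveal it. An element $g\in\SL$, with Lorentz
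matrix $\Lambda$, acts on fields by $\psi^g(x)=g\psi(\Lambda^{-1}x)$.

\textbf{(H4) Relativity.} The integral of $L$ is Lorentz invariant up to
boundary terms. Precisely, for every $g$, the functionals $\int L(\psi^g)\,d^4x$
and $\int L(\psi)\,d^4x$ have the same first variation at every nowhere
vanishing field $\psi$, for variations of compact support.

\section{Origin of bi-spinors and of linearity}
\label{s:uniq}

Throughout this section we assume (H1) to (H4).

\subsection{Spin one-half and the quadratic density}
\label{ss:spin}

We first show that $j$ is a four-vector. Put
$Y(\psi)=\Lambda^{-1}j(g\psi)-j(\psi)$ and apply (H4) to a variation of the
phase. By Eq.~(\ref{hom}), $\int Y^\mu\partial_\mu\varphi\,d^4x=0$ for every
$\varphi$ of compact support. Hence $dY^\mu[\partial_\mu\psi]=0$ for every
field, where $d$ is the differential on $V$. The four derivatives
$\partial_\mu\psi$ at a point are arbitrary, so $dY=0$. Euler's identity gives
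$kY=dY[\psi]=0$, that is,
\begin{equation}
j(g\psi)=\Lambda\,j(\psi).
\label{jvec}
\end{equation}

Consider now the boost of rapidity $\eta$ along the third axis. The space $V$ is
a sum of irreducible representations $(s_1,s_2)$. On each of them the boost has
the eigenvalues $e^{w\eta}$, where the weight $w$ runs from $-(s_1+s_2)$ to
$s_1+s_2$ in unit steps. For an eigenvector $\psi$, Eq.~(\ref{jvec}) reads
\begin{equation}
e^{kw\eta}\,(j^0\pm j^3)=e^{\pm\eta}\,(j^0\pm j^3).
\end{equation}
Since $j^0>0$, at least one of $j^0\pm j^3$ is nonzero. Thus $kw=\pm1$ for every
weight. The weight $0$ is excluded and there are at most two distinct weights,
which leaves only $s_1+s_2=\frac12$. Therefore
\begin{equation}
k=2,
\end{equation}
and $\psi$ consists of $r$ right-handed and $l$ left-handed two-component
spinors, which we denote $\xi_a$ and $\tilde\xi_b$.

We can now use the lemma of Appendix~\ref{a:poly}: a smooth, positively
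homogeneous, Lorentz covariant tensor function on $V\setminus\{0\}$ is a
polynomial. Each $j^\mu$ is then a real quadratic form. Being phase invariant,
it is a Hermitian form. The product of a spinor with the conjugate of a spinor
of the same handedness is a four-vector, while for opposite handedness it
contains no four-vector. Hence, with the Pauli matrices $\bm\tau$,
\begin{equation}
j=\sum_{a,a'} G_{aa'}\,\xi_a^\dagger(1,\bm\tau)\xi_{a'}
+\sum_{b,b'}\tilde G_{bb'}\,\tilde\xi_b^\dagger(1,-\bm\tau)\tilde\xi_{b'} .
\end{equation}
The Hermitian matrices $G$ and $\tilde G$ are positive definite because
$\rho>0$. A linear change of the $\xi_a$, and of the $\tilde\xi_b$, reduces them
to the identity. We obtain
\begin{equation}
j^\mu=\psi^\dagger\alpha^\mu\psi,\qquad \alpha^0=1,\qquad
\alpha^i\alpha^j+\alpha^j\alpha^i=2\delta^{ij},
\label{current}
\end{equation}
where $\bm\alpha$ acts as $\bm\tau$ on each $\xi_a$ and as $-\bm\tau$ on each
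$\tilde\xi_b$. These are the Dirac matrices and the Born density.

\subsection{Free-particle Lagrangian}

For a variation $\chi$ of $\psi$, the first variation of the integral of
Eq.~(\ref{Lgen}) is the integral of
\begin{equation}
dW[\chi]+d\Theta^\mu[\chi,\partial_\mu\psi]
-2Q^{\mu\nu}[\chi,\partial_\mu\partial_\nu\psi]
+(\text{terms quadratic in }\partial\psi),
\label{EL}
\end{equation}
where $d\Theta^\mu$ is the exterior derivative on $V$. By (H4) this expression
is covariant. The values of $\psi$, $\partial\psi$ and $\partial^2\psi$ at a
point are independent, and each transforms linearly. It follows that $dW$,
$d\Theta^\mu$ and $Q^{\mu\nu}$ are separately covariant functions of $\psi$.

By Eq.~(\ref{coeffs}), $Q^{00}=0$ for all $\psi$. Covariance then gives
$Q^{\mu\nu}n_\mu n_\nu=0$ for every timelike $n$. As $Q^{\mu\nu}$ is symmetric,
it vanishes.

Equation~(\ref{hom}) with constant $f$ shows that $dW$ and $d\Theta^\mu$ are
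homogeneous functions of degrees $1$ and $0$. By the lemma, $dW$ is linear and
$d\Theta^\mu$ is constant. In particular $W=\frac12dW[\psi]$ is an invariant
quadratic form.

With variable $f$, Eq.~(\ref{hom}) gives $\Theta^\mu[\psi]=0$. The one-form
$\Theta^\mu$ thus vanishes on the radial vector field of $V$, and its Lie
derivative along that field is $2\Theta^\mu$. Cartan's formula yields
\begin{equation}
\Theta^\mu[\chi]=\tfrac12\,d\Theta^\mu[\psi,\chi].
\end{equation}
This is an antisymmetric real bilinear form in $(\psi,\chi)$. It is unchanged by
a common constant phase, so it equals $-\Ima\psi^\dagger H^\mu\chi$ for some
Hermitian matrix $H^\mu$. For the same reason $W=-\psi^\dagger B\psi$ with $B$
Hermitian. Finally, Eq.~(\ref{hom}) with variable $\varphi$ gives
$\Theta^\mu[i\psi]=-S_0j^\mu$, so that $H^\mu=S_0\alpha^\mu$. We arrive at the
pointwise identity
\begin{equation}
L=L_{\rm D}\equiv-S_0\Ima\big(\psi^\dagger\alpha^\mu\partial_\mu\psi\big)
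-\psi^\dagger B\psi .
\label{LD}
\end{equation}

The only invariant Hermitian forms on $V$ are
$\psi^\dagger B\psi=2\Rea\sum M_{ba}\tilde\xi_b^\dagger\xi_a$. Unitary changes
of the $\xi_a$ and of the $\tilde\xi_b$ preserve Eq.~(\ref{current}). By the
singular value decomposition, they make $M$ diagonal and non-negative. Each
positive singular value $m$ joins two spinors into a bi-spinor, on which
$B=m\gamma^0$ and $\alpha^\mu=\gamma^0\gamma^\mu$. Its Lagrangian is
\begin{equation}
\Rea\,\bar\psi\,(iS_0\gamma^\mu\partial_\mu-m)\psi ,
\end{equation}
so that $S_0=\hbar$. The remaining spinors are massless Weyl fields. The
smallest space which allows a mass has eight real dimensions, those of a
bi-quaternion.

\subsection{Necessity of non-differentiability}

Suppose that, for some state $\psi$, a unit spatial vector $\bm e$ satisfies
$\D^{ij}e_j=0$. Equation~(\ref{coeffs}) gives
$e_i\Theta^i=(\bm e\cdot\bm v)\,\Theta^0$. By Eq.~(\ref{LD}), this means that
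$\Ima\psi^\dagger(\bm e\cdot\bm\alpha-\bm e\cdot\bm v)\chi=0$ for all $\chi$,
that is,
\begin{equation}
(\bm e\cdot\bm\alpha)\,\psi=(\bm e\cdot\bm v)\,\psi .
\end{equation}
Since $(\bm e\cdot\bm\alpha)^2=1$, we have $|\bm e\cdot\bm v|=1$. But
$|\bm v|\le1$ by Eq.~(\ref{current}), so $\bm v=\pm\bm e$. The matrix $\D^{ij}$
therefore has rank at least $2$ everywhere, and rank $3$ where $|\bm v|<1$.

Near any point, some coordinate of the path is then a $C^1$ function plus a
Brownian motion run on a $C^1$ clock of positive rate. Almost every path is
nowhere differentiable and has a finite, nonzero quadratic variation on each
compact interval. This is the law $dX\sim dt^{1/2}$, which defines the fractal
dimension $2$ in Ref.~\cite{CN01}. We have proved the following.

\begin{theorem}
\label{t:uniq}
Under (H1) to (H4), $V$ is a sum of two-component spinor representations, $k=2$,
and $j$ is the Dirac current. The Lagrangian $L$ is a sum of free Dirac and Weyl
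Lagrangians with $\hbar=S_0$. The matrix $\D^{ij}$ has rank at least $2$, and is
positive definite where $|\bm v|<1$. The paths are almost surely nowhere
differentiable, with fractal dimension $2$.
\end{theorem}

\subsection{Role of the hypotheses}

Linearity does not depend on the diffusive form of the fluctuation. Let $L$ be
any polynomial in derivatives of $\psi$ of any finite order, with coefficients
smooth on $V\setminus\{0\}$. Assume only (H1), (H4) and Eq.~(\ref{hom}).
Section~\ref{ss:spin} applies unchanged. Write the first variation as
$2\Rea\int\chi^\dagger\E(\psi)\,d^4x$. In $\E$, the coefficient of a product of
$N$ differentiated factors is covariant and of degree $1-N$. By the lemma, $\E$
is a real-linear operator with constant coefficients. Equation~(\ref{hom}) gives
\begin{equation}
\E(e^{i\varphi}\psi)=e^{i\varphi}\big\{\E(\psi)
-S_0(\partial_\mu\varphi)\,\alpha^\mu\psi\big\}.
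\end{equation}
On constant fields $\E=-B\psi$, as before. Taking $\psi$ constant and $\varphi$
affine, we see that $\E$ agrees with $iS_0\alpha^\mu\partial_\mu-B$ on all plane
waves, hence on all fields.

Smoothness, on the contrary, cannot be dropped. The mass term
$m(j^\mu j_\mu)^{1/2}$ is invariant and homogeneous, and gives a nonlinear
equation. It fails to be differentiable only at the states with $|\bm v|=1$. The
equations of Ref.~\cite{NP09} are likewise singular at nonzero spinors, since
they have $\bar\psi\psi$ in their denominators.

\section{Complex two-valued action}
\label{s:model}

We must still show that the hypotheses can be met. Take any $V$, $j$ and $B$ of
the form just found, and $\D^{ij}=\D\delta^{ij}$ with $\D>0$ constant. The
internal state is the unit vector $z=\psi/\sqrt\rho$.

A step has two values $z_0$ and $z_1$ of this state. A forward integral uses the
first and a backward integral uses the second. We combine them with a weight
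$\lambda\in\mathbb C$:
\begin{equation}
\hat z=(1-\lambda)z_0+\lambda z_1,\qquad
\hat{\bm v}=\frac{\hat z^\dagger\bm\alpha\hat z}{\hat z^\dagger\hat z},\qquad
\hat B=\frac{\hat z^\dagger B\hat z}{\hat z^\dagger\hat z}.
\end{equation}
The weights of Eq.~(\ref{nottale}) correspond to $\lambda=(1+i)/2$. Let $m>0$ be
a constant, which for a single Dirac field we take equal to its mass. We define
the real action
\begin{equation}
\sigma=m\,\hat{\bm v}\cdot(\bm\Delta-\hat{\bm v}\Delta^0)-\hat B\,\Delta^0
-S_0\arg(z_0^\dagger z_1).
\label{model}
\end{equation}
The last term is Pancharatnam's phase \cite{P56}. On a differentiable path
$\lambda$ drops out and the first term only shifts $p$. We then have an
equal-time analogue of the action of Ref.~\cite{BZ84}.

Hypotheses (H1) and (H2) are clear. For (H3), a common phase has no effect. A
small relative phase $\varphi$ changes $\hat z$ into
$(1+i\lambda\varphi)\hat z$ plus second-order terms. Thus $\hat{\bm v}$ and
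$\hat B$ change at second order, and the first two terms of $\sigma$ at third
order. The last term changes by $-S_0\varphi$.

We now compute $L$. With $\delta z=\Delta^\mu\partial_\mu z$, we have
$\hat z=z+(\lambda-\frac12)\delta z+O(\Delta^2)$, and
\begin{align}
\hat v^i&=v^i+2\Rea\big\{(\lambda-\tfrac12)\,z^\dagger(\alpha^i-v^i)\,\delta z\big\}
+O(\Delta^2),\label{vhat}\\
\arg(z_0^\dagger z_1)&=\Ima z^\dagger\delta z+O(\Delta^3).
\end{align}
The second expansion has no quadratic term because it is odd in $\Delta$. At
first order, the first term of Eq.~(\ref{model}) vanishes when $\Delta$ is
parallel to $j$. Hence
\begin{equation}
\omega_\mu j^\mu=-S_0\,j^\mu\Ima z^\dagger\partial_\mu z-\psi^\dagger B\psi .
\label{along}
\end{equation}
To find $q_{ij}$ we set $\Delta^0=0$. Only $m\hat{\bm v}\cdot\bm\Delta$
contributes, and Eq.~(\ref{vhat}) gives
\begin{equation}
q_{ij}\D^{ij}=4m\D\Rea\big\{(\lambda-\tfrac12)\,T\big\},\qquad
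T=\sum_i z^\dagger(\alpha^i-v^i)\,\partial_iz .
\label{across}
\end{equation}
This term measures the correlation between the fluctuation of the position and
that of the internal state.

On the other hand, inserting $\psi=\sqrt\rho\,z$ in Eq.~(\ref{LD}) gives the
right-hand side of Eq.~(\ref{along}), plus $-S_0\rho\Ima T$. Such a splitting
into derivatives along and across the flow is familiar from the hydrodynamics of
the Dirac field \cite{T57}. Here the transverse part is supplied by the fractal
fluctuation. Since $-\Ima T=\Rea(iT)$, we obtain
\begin{equation}
L=L_{\rm D}+\rho\Rea\Big\{\big[\,4m\D(\lambda-\tfrac12)-iS_0\,\big]\,T\Big\}.
\label{defect}
\end{equation}

If the square bracket vanishes, (H4) holds. Conversely, if (H4) holds,
Theorem~\ref{t:uniq} shows that $L$ has the form (\ref{LD}), and constant fields
show that its matrix $B$ is the given one. The last term of Eq.~(\ref{defect})
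must then vanish for all fields. At a point where $|v^1|<1$, choose
$\partial_1z=\zeta(\alpha^1-v^1)z$ and $\partial_2z=\partial_3z=0$. This is
allowed, since $(\alpha^1-v^1)z$ is orthogonal to $z$. We get
$T=\zeta\,[1-(v^1)^2]$, which is an arbitrary complex number, so the bracket
vanishes.

\begin{theorem}
\label{t:model}
The action (\ref{model}) satisfies (H1) to (H4) if and only if
\begin{equation}
\lambda=\frac12+\frac{iS_0}{4m\D}.
\label{lambda}
\end{equation}
Every Lagrangian allowed by Theorem~\ref{t:uniq} is obtained in this way. No
real weight is possible, and the weight $(1+i)/2$ is the correct one exactly
when $S_0=2m\D$.
\end{theorem}

\section{Dirac equation}
\label{s:dirac}

\subsection{Gravitational and gauge fields}

Let $\mathcal M$ be an oriented and time-oriented space-time with a spin
structure. Let a compact gauge group act unitarily on $V$, commuting with $\SL$
and with $B$. We denote by $\nabla$ the covariant derivative formed from the
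spin connection and an arbitrary smooth gauge connection. We take any theory
satisfying (H1) to (H4) whose data are covariant under rotations and invariant
under the gauge group. The theory of Theorem~\ref{t:model} is one such. From now
on we write $S_0=\hbar$.

The inertial frame is replaced by a future unit timelike field $n$. We allow two
choices. Either $n$ is prescribed, or, for bundles with timelike $j$, it is the
comoving field $n=j/(j\cdot j)^{1/2}$. The second choice involves no preferred
frame at all. The symbols $\dagger$ and $\alpha^a$ refer to an orthonormal frame
$e_a$ with $e_0=n$. We put $\rho=n\cdot j$ and
$\D^{\mu\nu}=\D^{ij}e_i^\mu e_j^\nu$, which is non-negative.

A bundle is now defined by $n\cdot J=\rho$ and $\nabla_\mu J^\mu=0$. Its paths
are given by Eq.~(\ref{dpm}), with $\nabla$ in place of $\partial$ and a
parameter $s$ in place of $t$. To evaluate a step from $x$ to $y$, we transport
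$\psi(x)$ and $\psi(y)$ in parallel to the midpoint of the short metric geodesic
which joins these points. We take for $\Delta$ the tangent vector of this
geodesic, parametrized by an interval of length one, and use Eq.~(\ref{step}) in
the frame $e_a$. The external fields enter only through this transport.

The transported values are given by Eq.~(\ref{ends}) with $\nabla$ in place of
$\partial$. The whole of Sec.~\ref{ss:ls} therefore holds with this
substitution. Because Eq.~(\ref{LD}) is a pointwise identity, no commutator of
derivatives can appear, and
\begin{equation}
I=\int\Big\{-\hbar\Ima\big(\psi^\dagger\alpha^a\nabla_a\psi\big)
-\psi^\dagger B\psi+\kappa\cdot(J-j)\Big\}\,d{\rm vol}.
\label{Icurved}
\end{equation}
The first two terms form a scalar which does not depend on $n$.

\subsection{Integration of the geodesic equations}

Varying $p$ amounts to varying $\kappa$ freely. A geodesic bundle thus satisfies
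\begin{equation}
J=j(\psi).
\label{Jj}
\end{equation}
When this holds, the variation of $\kappa$ drops out of Eq.~(\ref{Icurved}).
Since $\delta j^a=2\Rea\chi^\dagger\alpha^a\psi$ for a variation $\chi$ of
$\psi$, an integration by parts gives
\begin{equation}
\delta I=\int\Big\{2\Rea\chi^\dagger\big(\E-\kappa_a\alpha^a\psi\big)
+\kappa\cdot\delta J\Big\}\,d{\rm vol},\qquad
\E=(i\hbar\,\alpha^a\nabla_a-B)\psi .
\label{dI}
\end{equation}
The variations have compact support and obey
\begin{equation}
\nabla\cdot\delta J=0,\qquad n\cdot\delta J=2\Rea\chi^\dagger\psi .
\label{adm}
\end{equation}
The second condition is the derivative of $n\cdot(J-j)=0$. It is the same for
both choices of $n$, because $\delta n$ multiplies $J-j=0$.

Every pair satisfying Eq.~(\ref{adm}) comes from a family of bundles. Indeed,
take $J_\epsilon=J+\epsilon\,\delta J$ and
$\psi_\epsilon=f_\epsilon(\psi+\epsilon\chi)$, where $f_\epsilon>0$ is fixed by
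$n_\epsilon\cdot J_\epsilon=n_\epsilon\cdot j(\psi_\epsilon)$. The field
$n_\epsilon$ does not depend on $f_\epsilon$. Then $f_\epsilon=1$ outside the
supports, and $f_\epsilon=1+O(\epsilon^2)$ by Eq.~(\ref{adm}).

We first take $\delta J=0$. The only restriction on $\chi$ is then
$\Rea\chi^\dagger\psi=0$. Stationarity gives
\begin{equation}
\E-\kappa_a\alpha^a\psi=u\,\psi
\label{mult}
\end{equation}
for a smooth real function $u$. Next, any conserved $\delta J$ is admissible
together with $\chi=(n\cdot\delta J/2\rho)\psi$. Equation~(\ref{dI}) becomes
\begin{equation}
\int(\kappa+un)\cdot\delta J\;d{\rm vol}=0 .
\end{equation}
Conserved currents of compact support correspond to closed three-forms of
compact support. By Poincar\'e duality, a one-form whose pairing with all of
them vanishes is exact. Whatever the topology of $\Omega$, there is therefore a
smooth real function $\theta$ on $\Omega$ with
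\begin{equation}
\kappa+un=\hbar\,d\theta .
\end{equation}
As $n_a\alpha^a=1$, Eq.~(\ref{mult}) reads
$\E=\hbar(\nabla_a\theta)\alpha^a\psi$. The wave function
$\Psi=e^{i\theta}\psi$ consequently satisfies
\begin{equation}
(i\hbar\,\alpha^a\nabla_a-B)\Psi=0 .
\label{dirac}
\end{equation}
For one bi-spinor, or a gauge multiplet of mass $m$, this is the Dirac equation
\begin{equation}
(i\hbar\,\gamma^\mu\nabla_\mu-m)\Psi=0 .
\end{equation}
No square root has been taken. No Pauli term appears, so that the gyromagnetic
ratio is $2$. The change from $\psi$ to $\Psi$ affects neither $\rho$, nor $J$,
nor $\D^{\mu\nu}$, and hence leaves the paths unchanged.

Conversely, let $\Psi$ be a smooth solution of Eq.~(\ref{dirac}). Choose
$\psi=\Psi$, $J=j(\Psi)$ and $p=\omega$. Then $\E=0$ and $\kappa=0$, so
Eq.~(\ref{dI}) vanishes.

\subsection{Nodes of the wave function}

The bundle is defined only where $\psi\ne0$. In scalar stochastic mechanics,
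the equations admit flows around the nodes which come from no wave function
\cite{W94}. Here $\Psi$ is single-valued. The reasons are that the phase belongs
to the internal state, and that $\delta J$ may circulate around any loop of
$\Omega$. It remains to exclude a source concentrated on the nodes.

Let $n$ be prescribed on $\mathcal M$. Suppose that $R=\sqrt\rho$, extended by
zero outside $\Omega$, is locally Lipschitz. This is the case for every smooth
solution. We extend $\Psi$ by zero as well. Take a smooth function $\phi$ equal
to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The field
$\Psi_\epsilon=\phi(R/\epsilon)\Psi$ is smooth on $\mathcal M$, tends uniformly
to $\Psi$, and satisfies
\begin{equation}
(i\hbar\,\alpha^a\nabla_a-B)\Psi_\epsilon
=\frac{i\hbar}{\epsilon}\,\phi'(R/\epsilon)\,(\nabla_aR)\,\alpha^a\Psi .
\end{equation}
Since $|\Psi|=R$, the right-hand side is locally bounded, uniformly in
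$\epsilon$. It vanishes outside $\{\epsilon\le R\le2\epsilon\}$, so it tends to
zero at every point. By dominated convergence, Eq.~(\ref{dirac}) holds on all of
$\mathcal M$ in the sense of distributions. We collect these results.

\begin{theorem}
\label{t:dirac}
In any smooth gravitational and gauge field, every geodesic bundle has
$J=j(\psi)$, and $e^{i\theta}\psi$ solves Eq.~(\ref{dirac}) on $\Omega$ for a
single-valued real function $\theta$. If $n$ is prescribed and $\sqrt\rho$,
extended by zero, is locally Lipschitz, the equation also holds weakly across
the nodes. Conversely, every smooth solution $\Psi$ defines a geodesic bundle on
$\{\Psi\ne0\}$ for every prescribed $n$, and on $\{j\cdot j>0\}$ for the
comoving $n$.
\end{theorem}

\subsection{Born rule}

So far the paths have been constructed only until they leave $\Omega$. We now
take $\D^{ij}=\D\delta^{ij}$, as in Sec.~\ref{s:model}, and a globally
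hyperbolic space-time $\mathcal M=\mathbb R\times\Sigma$. Its metric is
$N^2dt^2-h_t$, and $n$ is normal to the Cauchy surfaces $\Sigma_t$. The
fluctuation is tangent to these surfaces, so $dt=ds/N$ along each path and $t$
may serve as parameter.

In Minkowski space, Eqs.~(\ref{dpm}) and (\ref{Jj}) give
\begin{equation}
d\bm X=\Big(\frac{\Psi^\dagger\bm\alpha\Psi}{\Psi^\dagger\Psi}
+\D\,\bm\nabla\ln\Psi^\dagger\Psi\Big)dt+\sqrt{2\D}\;d\bm w ,
\end{equation}
with $\bm w$ a standard Wiener process. This is the diffusion which Bohm and
Hiley \cite{BH89} associate with a given Dirac field. The diffusion and the
field equation now come from a single action. Its drift is singular at the
nodes, but Appendix~\ref{a:born} shows that they are never reached.

\begin{theorem}
\label{t:born}
Let $\Psi$ be a smooth solution of Eq.~(\ref{dirac}) with
$\int_{\Sigma_t}\Psi^\dagger\Psi=1$. Assume either that $\Psi$ has spatially
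compact support, or that $t$ is an inertial time of Minkowski space and $\Psi$,
$\nabla\Psi$, $\nabla^2\Psi$ are square integrable on every bounded time slab.
Then the paths of its geodesic bundle carry a probability measure under which
they are defined for all $t$, never meet a node, and have the density
$\Psi^\dagger\Psi$ on every $\Sigma_t$.
\end{theorem}

For a free massive state of positive energy, one may take $n$ along the mean
four-momentum, following a suggestion of D\"urr et al.\ \cite{DGNSZ14}. The
probability measure then depends on $\Psi$ in a Poincar\'e covariant way.

\section{Conclusion}

The Dirac equation has been obtained as the exact equation of geodesic bundles
of real paths, in arbitrary gravitational and gauge fields. Within the class
(H1) to (H4) there is no other possibility, apart from several fields and
massless Weyl fields. The spinors, the quadratic density, the superposition
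principle and the non-differentiability of the paths all follow from the
relativity of the large-scale action. For the explicit action, the same
requirement makes the combination of forward and backward values complex, and
fixes the relation between $\hbar$, $m$ and $\D$.

The scope of these results is set by their hypotheses. We have assumed a linear
action of the Lorentz group on a finite-dimensional state, and smoothness at all
nonzero states. Relativity is imposed on the large-scale action. The individual
paths are not timelike, and their law depends on $n$. The comoving choice
removes this freedom, but for it we have constructed the paths only locally. We
have treated one particle in external fields, and make no claim about the
correlations of repeated measurements. The extension to several interacting
particles is the natural next step.

\appendix

\section{Homogeneous covariant functions of spinors}
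\label{a:poly}

Let $V$ be a sum of two-component spinor representations. Let $U$ be a real
tensor space built from $V$, $\mathbb R^4$ and their duals. We prove the lemma
used in Sec.~\ref{s:uniq}.

\emph{Let $\Phi:V\setminus\{0\}\to U$ be smooth, with $\Phi(g\psi)=g\Phi(\psi)$
for $g\in\SL$ and $\Phi(f\psi)=f^d\Phi(\psi)$ for $f>0$. Then $\Phi$ is a
homogeneous polynomial of degree $d$ in the real components of $\psi$. In
particular it is constant if $d=0$ and zero if $d<0$.}

We begin with an elementary fact. A function which is smooth on a whole vector
space and positively homogeneous of degree $e$ is a polynomial of degree at most
$e$, and is zero if $e<0$. Indeed, its derivatives of order greater than $e$
have negative degree and are bounded near the origin, so they vanish.

This fact does not apply to $\Phi$, which is not assumed smooth at the origin.
But a boost combined with a dilation contracts only half of the components.
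Split $V=V_+\oplus V_-$ according to the boost weights $\pm\frac12$, and write
$\psi=(a,b)$. The boost is diagonalizable on $U$, with real weights. Let
$\Phi_w$ be a component of $\Phi$ of weight $w$. Then
\begin{equation}
\Phi_w(e^{\eta/2}a,e^{-\eta/2}b)=e^{w\eta}\,\Phi_w(a,b).
\end{equation}
Multiplying the argument by $e^{\mp\eta/2}$, we find for all $\epsilon>0$
\begin{equation}
\Phi_w(a,\epsilon b)=\epsilon^{d/2-w}\Phi_w(a,b),\qquad
\Phi_w(\epsilon a,b)=\epsilon^{d/2+w}\Phi_w(a,b).
\end{equation}
For fixed $a\ne0$, the function $b\mapsto\Phi_w(a,b)$ is smooth on the whole of
$V_-$. It is therefore a polynomial of degree at most $d/2-w$. In the same way,
for fixed $b\ne0$, $\Phi_w$ is a polynomial in $a$.

Choose finitely many nonzero points $b_s$ such that a polynomial of degree at
most $d/2-w$ is determined by its values there. Interpolation provides
polynomials $P_s$ with
\begin{equation}
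\Phi_w(a,b)=\sum_sP_s(b)\,\Phi_w(a,b_s)\qquad(a\ne0).
\end{equation}
The right-hand side is a polynomial in $(a,b)$. By continuity the equality holds
on $V\setminus\{0\}$. Thus $\Phi$ is a polynomial, and its homogeneity fixes its
degree.

\section{Calculus on non-differentiable paths}

\subsection{Action of a path and its large-scale part}
\label{a:sums}

A smooth non-negative matrix has a locally Lipschitz square root
(Ref.~\cite{SV79}, Sec.~5.2). The generators of Eq.~(\ref{dpm}) therefore define
unique diffusions, up to their exit from $\Omega$. We stop them on leaving a
small coordinate ball around the starting point.

Let $F(x,y)$ be smooth, with the midpoint expansion
$F=\varpi_\mu\Delta^\mu+\frac12q_{\mu\nu}\Delta^\mu\Delta^\nu+O(\Delta^3)$. The
tensors $\varpi$ and $q$ are the same for coordinate and for geodesic midpoints,
since these points differ by $O(\Delta^2)$ and the two vectors $\Delta$ by
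$O(\Delta^3)$. We sum $F$ over a subdivision of the path and let the mesh tend
to zero. The first term gives a Stratonovich integral, and the second an
integral against the quadratic variation \cite{E89}. The remainder is at most a
constant times $\max|\Delta|\sum|\Delta|^2$, which tends to zero. The limit, in
probability, is
\begin{equation}
S=\int\varpi_\mu\,dX^\mu
+\int\D^{\mu\nu}\big(\partial_\nu\varpi_\mu+q_{\mu\nu}\big)\,ds ,
\end{equation}
where the first integral is now taken in the sense of It\^o.

Its mean rate at the starting point is obtained by replacing $dX^\mu/ds$ with
the drift, which is Eq.~(\ref{dpm}) applied to $x^\mu$. For the past of the
path, reading the steps backward changes the signs of $J$ and $\varpi$ and
leaves $q$ unchanged. The forward and backward rates $\ell_\pm$ thus satisfy
\begin{equation}
\rho\,\ell_\pm=\varpi_\mu J^\mu+\rho\,q_{\mu\nu}\D^{\mu\nu}
\pm\nabla_\nu\big(\rho\,\D^{\mu\nu}\varpi_\mu\big).
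\end{equation}
They differ by a divergence, so that either would give the same variational
problem as their half-sum.

For Eq.~(\ref{step}), the momentum term is odd in $\Delta$ and does not
contribute to $q$. We have $\varpi=\omega-p+(p\cdot v)\,n$, with $n=dt$ in an
inertial frame. Since $n\cdot J=\rho$, we get
$\varpi\cdot J=\omega\cdot j+(\omega-p)\cdot(J-j)$. This proves Eq.~(\ref{I}).

\subsection{Global existence of the paths}
\label{a:born}

We use Trevisan's superposition principle (Ref.~\cite{T16}, Theorem~2.5). Let
$\mu_t$ be a weakly continuous curve of probability measures on $\mathbb R^d$,
on a bounded time interval. Suppose that it solves in the weak sense the
Fokker-Planck equation for a Borel drift $b$ and a non-negative Borel covariance
$a$, with $\iint(|a|+|b|)\,d\mu_t\,dt<\infty$. Then the corresponding martingale
problem has a solution with continuous paths and marginals $\mu_t$.

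In the setting of Theorem~\ref{t:born}, fix a slab $|t|\le t_1$. With $t$ as
parameter, the generator is $\mathcal A=N\,d/ds_+$, and
\begin{equation}
N^{-1}\rho\,\mathcal Af=j^\mu\nabla_\mu f
+\D\,\nabla_\mu\big(\rho\,h^{\mu\nu}\nabla_\nu f\big).
\label{gen}
\end{equation}
The right-hand side is smooth on $\mathcal M$. It vanishes at the nodes, where
$j$, $\rho$ and $\nabla\rho$ are zero. It is a divergence, because $j$ is
conserved. Its integral against $d{\rm vol}=N\,dt\,d{\rm vol}_{\Sigma_t}$ is
therefore zero when $f$ has compact support. This is the Fokker-Planck equation
for $\mu_t=\rho\,d{\rm vol}_{\Sigma_t}$.

Embed $\Sigma$ as a closed submanifold of some $\mathbb R^d$, with coordinates
$y^A$. In the Minkowski case we take $\mathbb R^3$ itself. The coefficients are
$b^A=\mathcal Ay^A$ and $a^{AB}=2N\D\,h^{\mu\nu}\nabla_\mu y^A\nabla_\nu y^B$,
set to zero at the nodes. By Eq.~(\ref{gen}), either hypothesis on $\Psi$ makes
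them integrable. It also makes $\mu_t$ continuous in total variation. We obtain
a continuous process $X_t$ with the marginals $\mu_t$. It stays on $\Sigma$,
which is closed.

To show that it avoids the nodes, we follow Nelson's method \cite{N85} and
consider $f_\epsilon=\ln(\rho+\epsilon)$. Equation~(\ref{gen}) gives
\begin{equation}
N^{-1}\rho\,\mathcal Af_\epsilon
=\frac{j^\mu\nabla_\mu\rho}{\rho+\epsilon}
+\frac{\D\rho}{\rho+\epsilon}\nabla_\mu\big(h^{\mu\nu}\nabla_\nu\rho\big)
+\frac{\D\epsilon\,|\nabla\rho|_h^2}{(\rho+\epsilon)^2}.
\end{equation}
On the slab we have $|j^a|\le\rho$ and
$|\nabla\rho|^2\le{\rm const}\cdot\rho\,(|\Psi|^2+|\nabla\Psi|^2)$, the norms
being taken in the frame $e_a$. Hence
\begin{equation}
\rho\,|\mathcal Af_\epsilon|+\rho\,|\nabla f_\epsilon|_h^2
\le{\rm const}\cdot\big(|\Psi|^2+|\nabla\Psi|^2+|\nabla^2\Psi|^2\big),
\end{equation}
with a constant independent of $\epsilon$. The right-hand side is integrable on
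the slab. In It\^o's formula for $f_\epsilon(t,X_t)$, this bounds both the mean
total variation of the drift and the mean quadratic variation of the martingale.
By Doob's inequality,
\begin{equation}
\mathbb E\sup_{|t|\le t_1}
\big|f_\epsilon(t,X_t)-f_\epsilon(-t_1,X_{-t_1})\big|\le{\rm const},
\end{equation}
uniformly in $\epsilon$. The initial point is almost surely not a node. On a
path which meets a node, the supremum tends to infinity as $\epsilon\to0$. By
Fatou's lemma, such paths have probability zero.

Almost every path thus stays in a compact subset of $\{\Psi\ne0\}$, where the
coefficients are smooth. By local uniqueness, $X$ is the diffusion of the bundle
with the initial law $\mu_{-t_1}$. The same uniqueness shows that the measures
obtained on different slabs are consistent. They define one measure for all $t$,
which proves Theorem~\ref{t:born}.

\end{document}
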